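\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\twist}{\mathfrak{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\s}{\underline{s}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title[Intervals of twisted involutions]{A short proof that intervals of twisted involutions are PL spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hultman's theorem, that every open interval in the Bruhat order on the twisted involutions of a Coxeter group is a PL sphere, is given a short proof. We remove one atom from a suitable interval and observe that the rest thickens to a ball. The boundary of the ball and the result of capping it off are both intervals, so one step of the induction yields two spheres. Only the lifting property of the Bruhat order and standard facts about joining and gluing PL balls and spheres are used.
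\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system, and let $\theta$ be an automorphism of $W$ with $\theta^2=\id$ and $\theta(S)=S$. The Bruhat order on the set $\twist(\theta)$ of twisted involutions arose in the work of Richardson and Springer \cite{RS} on symmetric varieties. Incitti \cite{incitti} conjectured that its intervals are EL-shellable when $\theta=\id$. In \cite[Corollary 4.6]{hultman2}, Hultman established the main topological consequence of this conjecture for all $W$ and $\theta$: every open interval is a PL sphere.

His argument takes from \cite{hultman1}, which relies on Smith theory, that the intervals are graded and Eulerian. It then constructs special matchings and appeals to a sphericity theorem of Dyer \cite{dyer}, du Cloux \cite{ducloux} and Reading \cite{reading}. The theory of zircons \cite{hultman3,marietti} has since made Smith theory unnecessary, but the sphericity theorem is still needed. Reading proves it by forming the product of a smaller interval with a two-element chain and converting this product into the desired interval through a sequence of identifications called zippings. One has to identify the final quotient, check that each zipping is available in its intermediate poset, and prove that zippings preserve PL spheres. Abdallah, Hansson and Hultman \cite{AHH} extend the same plan to partial matchings.

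In this note we prove Hultman's theorem, in full generality, without products, quotients or zippings. Neither gradedness nor the Eulerian property is needed in advance. The idea is as follows. A descent of $w$ divides $[e,w]$ into covering pairs $a<b$. If $b\neq w$, then the interval $(a,w)$ with the atom $b$ removed can be dismantled one vertex at a time, and by induction the links of all vertices other than $b$ are spheres. It follows that a neighbourhood of $(a,w)\setminus\{b\}$ is a ball. Its boundary is $(b,w)$, and adding a cone over the boundary gives $(a,w)$. Thus both intervals are spheres.

The closest earlier argument that we know of is \cite[Lemmas 3.1 and 3.2]{AHH}. There, an atom is removed from the product of a poset with a two-element chain, and the remainder is recognized as a ball because it is a collapsible manifold; zippings are then used to reach the poset of interest. Special matchings were also used to produce collapses by Rietsch and Williams \cite{RW}. Our contribution is to remove the atom from the interval itself, and to arrange the induction so that the sphericity of its link is a conclusion rather than a hypothesis.

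Section \ref{se:prel} lists the facts that we quote. The pairs are constructed in Section \ref{se:pairs}, and Section \ref{se:criterion} contains a criterion for a simplicial complex to be a PL sphere. The two are combined in Section \ref{se:bruhat}.

\section{Preliminaries}\label{se:prel}

\subsection{Complexes and PL topology}
Simplicial complexes are finite and contain the empty face. If $v$ is a vertex of a complex $K$, we write $\lk_K v$ for its link and $K\setminus v$ for its deletion. The subcomplex induced by a set $V$ of vertices is $K[V]$.

We identify a finite poset with its order complex, whose faces are the chains. The link of $x$ in an open interval $(u,w)$ is then the join $(u,x)*(x,w)$, and the poset of nonempty faces of $K$ is the barycentric subdivision $\sd K$.

A {\em PL $d$-ball} is a complex which is piecewise linearly homeomorphic to a $d$-simplex, and a {\em PL $(d-1)$-sphere} is one which is piecewise linearly homeomorphic to the boundary of that simplex. In particular, the empty poset is a PL $(-1)$-sphere. The boundary of a PL $d$-ball is generated by the $(d-1)$-faces that lie in just one $d$-face; it is a PL $(d-1)$-sphere. For the following facts, see \cite[Theorem 4.7.21]{BLSWZ} and \cite[Proposition 2.23]{RoSa}.

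\begin{proposition}\label{pr:PL}~
\begin{enumerate}
\item[(i)] Vertex links in a PL $d$-sphere are PL $(d-1)$-spheres. Joins of PL spheres are PL spheres. The cone over a PL sphere is a PL ball bounded by that sphere.
\item[(ii)] If two PL $d$-balls intersect in a PL $(d-1)$-ball which lies in the boundary of each, then their union is a PL $d$-ball.
\item[(iii)] If two PL $d$-balls intersect in the entire boundary of each, then their union is a PL $d$-sphere.
\end{enumerate}
\end{proposition}

Taking repeated links, one sees that all maximal faces of a PL $d$-sphere have dimension $d$, and that each $(d-1)$-face lies in exactly two of them.

\begin{definition}[\cite{KSS}]
A complex is {\em nonevasive} if it is a single vertex, or if it has a vertex whose link and deletion are both nonevasive.
\end{definition}

By induction, nonevasive complexes are nonempty and connected. Cones are nonevasive, since the link and the deletion of a vertex other than the apex are smaller cones.

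\subsection{The Bruhat order}
Our reference for Coxeter groups is \cite{BB}. Let $\ell$ be the length function, $e$ the identity element and $\leq$ the Bruhat order of $W$. Every interval is finite, $e$ is the least element, and $x<y$ implies $\ell(x)<\ell(y)$. For $x\in W$ and $s\in S$, the elements $x$ and $xs$ are comparable, as are $x$ and $sx$. If $x\neq e$, then $xs<x$ for some $s\in S$.

\begin{proposition}[Lifting property {\cite[Proposition 2.2.7]{BB}}]\label{pr:lifting}
If $x\leq y$, $x<xs$ and $ys<y$, then $xs\leq y$ and $x\leq ys$. The same holds with $s$ multiplied from the left.
\end{proposition}

\section{Pairing the twisted involutions}\label{se:pairs}
The {\em twisted involutions} are the elements of
\[
\twist(\theta)=\{x\in W\mid \theta(x)=x^{-1}\},
\]
and $\Br(\twist(\theta))$ denotes this set with the order induced from $W$. Fix $s\in S$ and put $t=\theta(s)$. Following \cite{hultman2}, we define for $x\in\twist(\theta)$
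\[
x\s=
\begin{cases}
xs & \text{if $tx=xs$,}\\
txs & \text{otherwise.}
\end{cases}
\]
Direct substitution shows that $x\s\in\twist(\theta)$, $x\s\neq x$ and $(x\s)\s=x$. Hence $\twist(\theta)$ is partitioned into {\em pairs} $\{x,x\s\}$.

The next lemma is a form of \cite[Lemma 3.9]{hultman2}. Our proof views a pair as the two extreme elements of a double coset, in the spirit of \cite{hultman3}. For order-preserving projections of this kind, see also \cite{sentinelli}.

\begin{lemma}\label{le:pairs}
The pair containing $x\in\twist(\theta)$ consists of two comparable elements $x^-<x^+$, and $x=x^+$ iff $xs<x$. Moreover:
\begin{enumerate}
\item[(i)] If $x\leq y$ in $\twist(\theta)$, then $x^-\leq y^-$ and $x^+\leq y^+$. Both inequalities are strict unless $x$ and $y$ belong to the same pair.
\item[(ii)] The element $x^+$ covers $x^-$ in $\Br(\twist(\theta))$.
\end{enumerate}
\begin{proof}
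For $x\in W$, let $R^-x<R^+x$ be the elements of $\{x,xs\}$, and let $L^-x<L^+x$ be those of $\{x,tx\}$. If $x\leq y$, then Proposition \ref{pr:lifting}, applied to $R^-x\leq R^+y$, gives $R^\pm x\leq R^\pm y$. Thus $R^\pm$ are order-preserving, and so are $L^\pm$.

Now let $x\in\twist(\theta)$, and put $x^\pm=L^\pm R^\pm x$. Since $tx=\theta((xs)^{-1})$, we have $\ell(tx)=\ell(xs)$. Suppose that $xs>x$. Then also $tx>x$, so $x^-=x$ and $x^+=L^+(xs)$. If $tx=xs$, then $L^+(xs)=xs$. If not, the inequality $tx=L^+x\leq L^+(xs)$ rules out $L^+(xs)=xs$, because distinct elements of equal length are incomparable. Hence $L^+(xs)=txs$. In both cases, $x^+=x\s>x$. If $xs<x$, the same argument with the order reversed gives $x^+=x$ and $x^-=x\s<x$.

This proves the first assertion. Part (i) follows, since $L^\pm R^\pm$ are order-preserving and distinct pairs are disjoint. For (ii), an element $z\in\twist(\theta)$ with $x^-<z<x^+$ would lie in another pair, and (i) would give $x^-<z^-<x^-$.
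\end{proof}
\end{lemma}

\begin{remark}
{\em The special matchings of \cite[Theorem 4.5]{hultman2} can be read off from the lemma. If $ws<w$, then $x\mapsto x\s$ preserves $[e,w]$ by (i) and moves each element along a cover by (ii). Suppose that $y$ covers $x$ and $y\neq x\s$. By (i), $x\s<y\s$ could only fail if $x=x^-$ and $y=y^+$, and this would give $x<y^-<y$.}
\end{remark}

\section{A criterion for PL sphericity}\label{se:criterion}
Let $V$ be a set of vertices of a complex $K$. Let $N_K(V)$, or $N(V)$, be the poset of faces of $K$ that meet $V$, and let $\dot N(V)$ consist of the faces that meet both $V$ and its complement. We regard these as subcomplexes of $\sd K$. A chain belongs to $N(V)$ iff its smallest member meets $V$, so $N(U\cup V)=N(U)\cup N(V)$ as complexes. For a single vertex $v$, the map $\sigma\mapsto\sigma\setminus\{v\}$ identifies $\dot N(v)$ with $\sd\lk_K v$, and $N(v)$ is a cone over $\dot N(v)$.

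The following lemma is an easy case of Whitehead's theorem on regular neighbourhoods \cite{whitehead}. We prove it directly, by the classical method of adding one dual cell $N(v)$ at a time.

\begin{lemma}\label{le:ball}
Suppose that $K[V]$ is nonevasive and that $\lk_K v$ is a PL $(d-1)$-sphere for every $v\in V$. Then $N(V)$ is a PL $d$-ball with boundary $\dot N(V)$.
\begin{proof}
We use induction on $|V|$, for all $K$ and $d$ at once. If $|V|=1$, then $N(V)$ is a cone over the PL $(d-1)$-sphere $\dot N(V)$. Otherwise, choose $v\in V$ whose link and deletion in $K[V]$ are nonevasive, and put $U=V\setminus\{v\}$. Note that $d\geq 1$, since $v$ has a neighbour.

By induction, $N(U)$ and $N(v)$ are PL $d$-balls with boundaries $\dot N(U)$ and $\dot N(v)$. Their intersection consists of the faces that contain $v$ and meet $U$, so it lies in both boundaries. Removing $v$ from each face identifies it with $N_L(U')$, where $L=\lk_K v$ and $U'$ is the set of neighbours of $v$ in $U$. Here $L$ is a PL $(d-1)$-sphere, and $L[U']$ is the link of $v$ in $K[V]$, which is nonevasive. By induction again, the intersection is a PL $(d-1)$-ball. Proposition \ref{pr:PL}(ii) now shows that $N(V)$ is a PL $d$-ball.

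It remains to find the boundary. By the hypothesis on links, the maximal faces of $K$ meeting $V$ have dimension $d$, and each $(d-1)$-face meeting $V$ lies in exactly two of them. Thus a chain of $d$ faces in $N(V)$ omits one of the dimensions $0,\dots,d$, and the gap can be filled in exactly two ways in $\sd K$. Both extensions lie in $N(V)$ unless the chain begins with an edge from $V$ to its complement, in which case just one does. These exceptional chains are precisely the maximal chains of $\dot N(V)$.
\end{proof}
\end{lemma}

In the next statement, nothing is assumed about the link of $b$.

\begin{proposition}\label{pr:criterion}
Let $b$ be a vertex of $K$. Suppose that $K\setminus b$ is nonevasive and that the link in $K$ of every other vertex is a PL sphere. Then both $K$ and $\lk_K b$ are PL spheres.
\begin{proof}
Let $V$ be the set of vertices other than $b$. If $x,y\in V$ are adjacent, then their links have the same dimension, because the link of $y$ in $\lk_K x$ equals the link of $x$ in $\lk_K y$. Since $K[V]$ is connected, Lemma \ref{le:ball} applies for some $d$. Hence $N(V)$ is a PL ball with boundary
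\[
\dot N(V)=N(V)\cap N(b)=\dot N(b)\cong\sd\lk_K b.
\]
So $\lk_K b$ is a PL sphere, and the cone $N(b)$ is a second PL ball with the same boundary. By Proposition \ref{pr:PL}(iii), $\sd K=N(V)\cup N(b)$ is a PL sphere.
\end{proof}
\end{proposition}

\begin{remark}
{\em Lemma \ref{le:ball} can be skipped at the price of quoting more. Deleting a vertex from a PL sphere leaves a PL ball, by Newman's theorem, so $K\setminus b$ is a PL manifold with boundary $\lk_K b$. Being nonevasive, it is collapsible, and collapsible PL manifolds are PL balls \cite[Corollary 3.28]{RoSa}.}
\end{remark}

\section{Intervals in the Bruhat order on twisted involutions}\label{se:bruhat}
From now on, all elements and intervals belong to $\Br(\twist(\theta))$. The dismantling in the following proof is the usual one for closure operators on posets; see \cite{kozlov}.

\begin{theorem}\label{th:main}
For all $u<w$ in $\Br(\twist(\theta))$, the open interval $(u,w)$ is a PL sphere.
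\begin{proof}
We use induction on $\ell(w)$. Choose $s\in S$ with $ws<w$ and form the pairs of Lemma \ref{le:pairs}, so that $w=w^+$. Every $u<w$ satisfies $u^+\leq w$. For fixed $w$ and $s$, we use a second, downward, induction on $\ell(u^+)$. If $u^+=w$, then $u=w^-$ and $(u,w)$ is empty, as required.

Otherwise, put $a=u^-$ and $b=u^+<w$. We shall apply Proposition \ref{pr:criterion} to the vertex $b$ of $K=(a,w)$. Let $Y=K\setminus b$. Lemma \ref{le:pairs}(i) gives
\begin{equation}\label{eq:strict}
a<x^-\leq w^-\quad\text{and}\quad b<x^+\qquad\text{for all }x\in Y\cup\{w\}.
\end{equation}

The link in $K$ of an element $x\in Y$ is $(a,x)*(x,w)$. The first factor is a PL sphere by the first induction, since $x<w$. The second is a PL sphere by the second induction, since $x^+>b=u^+$. Hence the link is a PL sphere.

Next, we show that $Y$ is nonevasive. Call $x$ {\em lower} if $x=x^-$ and {\em upper} if $x=x^+$. Since $b$ is upper, \eqref{eq:strict} shows that $x^-\in Y$ for all $x\in Y\cup\{w\}$. Delete the upper elements of $Y$ one at a time, in order of increasing length. When $y$ is about to be deleted, every remaining $z<y$ is lower, so $z=z^-\leq y^-$. Every $z>y$ satisfies $z>y^-$. The link of $y$ at that moment is therefore a cone with apex $y^-$. At the end only the lower elements of $Y$ remain, and by \eqref{eq:strict} they form a cone with apex $w^-$. Since cones are nonevasive, so is $Y$.

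By Proposition \ref{pr:criterion}, both $(a,w)$ and $\lk_K b$ are PL spheres. Since $b$ covers $a$, the latter is $(b,w)$. As $u$ is either $a$ or $b$, the proof is complete.
\end{proof}
\end{theorem}

\begin{example}
{\em Let $W$ be the symmetric group on four letters, $\theta=\id$, $w=4321$ and $s=(1\,2)$. For the pair $a=1324$, $b=3214$, the interval $(a,w)$ is a $4$-cycle, and $Y$ is the path $4231>1432<3412$. We delete the upper element $4231$, whose partner is $1432$, and are left with a cone with apex $w^-=3412$. The two ends of the path form the $0$-sphere $(b,w)$.}
\end{example}

The rank function and the dimensions of the spheres are now consequences. For $w\in\twist(\theta)$, let $\rho(w)$ be the least $k$ such that $w=(\cdots(e\s_1)\cdots)\s_k$ for some $s_1,\dots,s_k\in S$.

\begin{corollary}
The poset $\Br(\twist(\theta))$ is graded with rank function $\rho$, and the sphere $(u,w)$ has dimension $\rho(w)-\rho(u)-2$.
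\begin{proof}
By Theorem \ref{th:main}, all maximal chains in $[e,w]$ have a common length $r(w)$, so the poset is graded with rank function $r$. By Lemma \ref{le:pairs}, each operation $\s$ changes $r$ by exactly one, and for $w\neq e$ some such operation decreases it. Hence $\rho(w)$ is well defined and equals $r(w)$. A maximal chain in $(u,w)$ then has $\rho(w)-\rho(u)-1$ elements.
\end{proof}
\end{corollary}

\end{document}
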